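\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{itheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{iremark}{Remark}

\newenvironment{pf}
{\medskip\noindent {\it Proof --- \ }}
{\hfill\nobreak $\Box$ \par\bigbreak}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\BB}{\mathbb B}
\newcommand{\TT}{\mathbb T}
\newcommand{\HH}{\mathcal H}
\newcommand{\MM}{\mathcal M}
\newcommand{\NN}{\mathcal N}
\newcommand{\PP}{\mathcal P}
\newcommand{\CC}{\mathcal C}
\newcommand{\VV}{\mathcal V}
\newcommand{\WW}{\mathcal W}
\newcommand{\D}{\mathbf D}
\newcommand{\m}{\mathfrak m}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\Symb}{\mathrm{Symb}_\Gamma}
\newcommand{\Frob}{\mathrm{Frob}}
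\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\crys}{\mathrm{crys}}
\newcommand{\dR}{\mathrm{dR}}

\begin{document}

\title{A short proof of multiplicity one for critical modular symbols}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a new proof of Bella\"iche's theorem on the uniqueness of the
overconvergent eigensymbols of a refined newform, and recover from it the
two-variable $p$-adic $L$-function. For cusp forms the proof uses no
deformation ring and no Selmer group, and needs no decency hypothesis.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Objectives and motivation}

Our purpose is to simplify the proof of the theorem on which the construction of
critical $p$-adic $L$-functions rests (\cite[Theorem 1]{Bel}): for each sign,
there is exactly one line of overconvergent modular symbols having the Hecke
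eigenvalues of a given refined newform. Before Bella\"iche's work, this had been
proved by Stevens in non-critical slope (see \cite{PS1}), and by Pollack and
Stevens for forms that are not $\theta$-critical (\cite{PS2}).

Bella\"iche deduces the theorem from the smoothness of the eigencurve. At a
critical cusp form he obtains smoothness, following Chenevier, by bounding the
tangent space of a Galois deformation ring. That argument needs Kisin's
continuation of crystalline periods and the deformation theory built on it
(\cite{Kis}), the theorem of Breuil and Emerton on companion forms (\cite{BE}),
and the vanishing of an adjoint Bloch--Kato Selmer group. This vanishing is the
``decency'' hypothesis of \cite{Bel}. It is known today, by Rubin's main
conjecture for CM forms (\cite{Rub}) and by the patching argument of Newton and
Thorne for the others (\cite{NT}). The later accounts that we know of
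(\cite{Eig}, \cite{BH}) also go through this Selmer group.

We proceed in the opposite order. For a cusp form we prove multiplicity one
first, from classical multiplicity one and the fact that ordinary forms have
ordinary Galois representations. Smoothness is a by-product. None of the results
listed in the previous paragraph is used.

\subsection{Notations and conventions}

Let $N\geq 1$, let $p$ be an odd prime not dividing $N$, and put
$\Gamma=\Gamma_1(N)\cap\Gamma_0(p)$. We write $M_{w+2}$, $S_{w+2}$ and
$M^\dag_{w+2}$ for the classical, cuspidal and overconvergent forms of level
$\Gamma$ and weight $w+2$, and $\HH$ for the polynomial ring on the $T_\ell$
($\ell\nmid Np$), $U_p$ and the diamond operators. Given an $\HH$-module $X$ and
a system of eigenvalues $y$, the eigenspace is $X[y]$ and the generalized
eigenspace is $X_{(y)}$. The part of $X$ where the eigenvalues of $U_p$ have
valuation exactly $\nu$ is $X^\nu$. Coefficients are taken in a finite extension
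$F$ of $\Q_p$, large enough to contain the eigenvalues and characters attached to
the form under study.

Let $G$ be the Galois group of the maximal extension of $\Q$ unramified outside
$Np\infty$, let $G_\ell\supset I_\ell$ be the local Galois and inertia groups, and
let $\omega$ be the cyclotomic character. Frobenius elements are geometric, so
that $\omega(\Frob_\ell)=\ell^{-1}$. A Dirichlet character $\chi$ is viewed on $G$
by $\chi(\Frob_\ell)=\chi(\ell)$.

\subsection{Reminder about refinements and modular symbols}

Let $f$ be a newform of level $\Gamma_1(N)$ and weight $k+2\geq 2$. There are three
possibilities.
\begin{itemize}
\item $f$ is cuspidal.
\item $f=E_{k+2,\chi,\psi}$, with $T_\ell$-eigenvalues
$\chi(\ell)+\psi(\ell)\ell^{k+1}$. Here $\chi,\psi$ are primitive, the product of
their conductors is $N$, $\chi\psi(-1)=(-1)^k$, and $(k,\chi,\psi)\neq(0,1,1)$.
\item $N$ is prime and $f$ is the \emph{exceptional} series $E_2(z)-NE_2(Nz)$. We
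then put $\chi=\psi=1$.
\end{itemize}
In the last two cases, $\eta$ denotes the primitive character attached to
$\chi\psi^{-1}$.

As in \cite{Bel}, the roots $\alpha,\beta$ of the Hecke polynomial of $f$ at $p$
are supposed distinct. The refinement $f_\beta(z)=f(z)-\alpha f(pz)$ has
$U_p$-eigenvalue $\beta$, and we call $x$ its system of $\HH$-eigenvalues. It is
\emph{critical} if $(M^\dag_{k+2})_{(x)}\neq (M_{k+2})_{(x)}$.

Let $\D_w$ be the space of locally analytic distributions on $\Z_p$ with its
action of weight $w$. For $w\geq 0$ let $V_w$ be its quotient dual to the
polynomials of degree $\leq w$. On modular symbols of a given sign, this gives the
specialization map
$$\rho_w^\ast:\Symb^\pm(\D_w)\longrightarrow\Symb^\pm(V_w).$$
Distributions of a fixed radius of analyticity would give the same finite slope
symbols (\cite[\S5]{PS2}).

\subsection{Results}

\subsubsection{Modular symbols}

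Our only hypothesis concerns Eisenstein series.
\begin{itemize}
\item[(H)] If $f$ is Eisenstein, then $v_p(\beta)>0$. If $f=E_{2,\chi,\psi}$ and
$f_\beta$ is critical, then $\eta(\ell)\neq1$ for every prime $\ell\mid N$.
\end{itemize}
When $f$ is exceptional, the eigenspaces in the following statement are taken for
$\HH$ together with $U_N$, with $x(U_N)=1$.

\begin{itheorem}\label{main} Assume {\rm (H)}.
\begin{itemize}
\item[(a)] Both $\Symb^+(\D_k)[x]$ and $\Symb^-(\D_k)[x]$ are lines.
\item[(b)] The spaces $\Symb^+(\D_k)_{(x)}$, $\Symb^-(\D_k)_{(x)}$ and
$(M^\dag_{k+2})_{(x)}$ have a common dimension $e$, and $e>1$ if and only if
$f_\beta$ is critical.
\item[(c)] The map $\rho_k^\ast$ kills $\Symb^\pm(\D_k)[x]$ if and only if either
$f_\beta$ is critical, or $f$ is Eisenstein and $\pm=-\epsilon(f_\beta)$, where
$\epsilon(f_\beta)$ is the sign of its classical symbol.
\end{itemize}
\end{itheorem}

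In particular $f_\beta$ is critical exactly when both lines are killed, and for a
cusp form both are killed or neither is.

\begin{iremark}
Every form that is decent in the sense of the published version of \cite{Bel} is
covered, and so is every cusp form. The arXiv version of \cite{Bel} makes no
reservation about Eisenstein series of weight two, and differs from
Theorem~\ref{main} in two respects.
\begin{itemize}
\item[(i)] It omits $U_N$ in the exceptional case. The statement is then false:
we show in \S\ref{exceptional} that the two spaces of symbols in (b) have
different dimensions.
\item[(ii)] It allows the series $E_{2,\chi,\psi}$ with $\eta$ unramified at a prime
dividing $N$. These were later removed from the list of decent forms, and
\cite[\S1]{BD} records that multiplicity one is not known for them. We recover
those that satisfy (H), and prove nothing about the others.
\end{itemize}
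\end{iremark}

\subsubsection{$p$-adic $L$-functions in one and two variables}

Let $\WW$ be the space of continuous characters of $\Z_p^\ast$. If $\Phi^\pm$ spans
$\Symb^\pm(\D_k)[x]$, one defines $L^\pm(f_\beta,\kappa)$, for $\kappa\in\WW$, as the
integral of $\kappa$ over $\Z_p^\ast$ against $\Phi^\pm(\{\infty\}-\{0\})$. We also
obtain the second main result of \cite{Bel} (Theorem 3 there).

\begin{itheorem}\label{two} Assume {\rm (H)}. The eigencurve $\CC$ of tame level
$\Gamma_1(N)$ is smooth at $x$. There is an affinoid neighborhood $\VV$ of $x$, whose
other classical points are cuspidal of non-critical slope, and there are analytic
functions $L^\pm$ on $\VV\times\WW$, canonical up to a unit on $\VV$, with the
following property. Whenever $y\in\VV$ comes from a refined newform $f'_{\beta'}$,
the functions $L^\pm(y,\cdot)$ and $L^\pm(f'_{\beta'},\cdot)$ agree up to a non-zero
scalar.
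\end{itheorem}

\subsection{Method and plan of the paper}

Here is the argument for a cusp form of slope $k+1$. Let $u$ be a coordinate on the
weight space vanishing at $k$, let $M$ be the germ at $x$ of the family of symbols
of one sign, and let $(T,\m)$ be its Hecke algebra. The symbols with zero classical
specialization form a submodule $M_1$ of colength one. Consider the Galois
representation over $T$, in a suitable basis, and the ideals $\fb$ and $\fc$
generated by its two off-diagonal entries on $G_p$. Then:
\begin{itemize}
\item $\fc\subset\m$, because $f$ is ordinary;
\item $\fb M_1\subset uM$, because $M_1/uM$ comes from ordinary symbols of weight
$-2-k$, for which the stable line is the other coordinate axis;
\item $u\in\fb\fc$, because the weight is constant where the local representation is
reducible.
\end{itemize}
Together these give
\begin{equation}\label{key}
uM_1\ \subset\ \fc\,\fb\,M_1\ \subset\ u\,\m M .
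\end{equation}
Cancelling $u$, we find that $M$ is generated by one element.

Section 2 sets up the families. Section 3 proves the third point. Section 4 proves
the first two, treats Eisenstein series, and deduces the theorems. No result of
\cite{Bel} is used.

The closest earlier work is that of Bella\"iche and Chenevier. They discovered the
third point and derived it from Kisin's theorem (\cite{BC1}, \cite[\S4.3]{BC2}). At
Eisenstein points they also computed $\fb\fc$ by means of the ordinary companion.
We keep their way of counting periods, but since the slope is an integer we can
replace Kisin's theorem by the semicontinuity of the kernel of an operator between
Banach spaces. Apart from this, our treatment of smoothness at Eisenstein series is
theirs, with the complement of Majumdar in weight two (\cite{Maj}). Bergdall
(\cite{Ber}) combines companion forms with classical multiplicity one to detect
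ramification of the weight map. The idea of writing the weight as a product of two
local equations was suggested by the local model of Breuil, Hellmann and Schraen
(\cite{BHS}). The step that we believe to be new is (\ref{key}).

\section{Modular forms, modular symbols, and their families}

\subsection{Standard facts}

We use the following results, in which $w$ is an integer.

\medskip\noindent
{\bf (A) Eichler--Shimura} (see \cite{AS}). For $w\geq0$, the Hecke module
$\Symb(V_w)$ is isomorphic to $M_{w+2}\oplus S_{w+2}$, and the cuspidal part of each
$\Symb^\pm(V_w)$ is isomorphic to $S_{w+2}$. Since $f$ is new and $\alpha\neq\beta$,
the space $(M_{k+2})_{(x)}$ is a line. So $\Symb^\pm(V_k)_{(x)}$ is a line, unless $f$
is Eisenstein and $\pm=-\epsilon(f_\beta)$, when it is zero.

\medskip\noindent
{\bf (B) Control} (\cite[\S5]{PS2}, \cite{Co1}). For $w\geq 0$ there is an exact
sequence
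$$0\longrightarrow\Symb(\D_{-2-w})^{\nu-w-1}\stackrel{\Theta}{\longrightarrow}
\Symb(\D_w)^\nu\stackrel{\rho_w^\ast}{\longrightarrow}\Symb(V_w)^\nu
\longrightarrow0,$$
where $\rho_w^\ast$ is Hecke equivariant and $T_\ell\Theta=\ell^{w+1}\Theta T_\ell$. If
$\nu<w+1$, the left term vanishes and $(M^\dag_{w+2})^\nu=M_{w+2}^\nu$.

\medskip\noindent
{\bf (C) Cohomology} (\cite{AS}, \cite[\S5]{PS2}). One has $\Symb=H^1_c(\Gamma,-)$ and
$H^0_c=0$. The finite slope part of $H^2_c(\Gamma,\D_w)$ vanishes for $w\neq0$. For
$w=0$ it is a line on which each Hecke operator acts by its degree.

\medskip\noindent
{\bf (D) Galois representations} (Deligne, Ribet; at $p$, see \cite{Sch}). Let $y$ be
the system of eigenvalues of a classical form of weight $w+2\geq 2$ that is old at
$p$. There is a semisimple two-dimensional representation $\rho_y$ of $G$ with
$\tr\rho_y(\Frob_\ell)=y(T_\ell)$, whose determinant on $I_p$ is $\omega^{-w-1}$. It is
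absolutely irreducible if and only if $y$ is cuspidal. It is crystalline at $p$, with
filtration jumps $0$ and $w+1$, and the eigenvalues of $\varphi$ are the roots of the
Hecke polynomial, one of which is $y(U_p)$. By weak admissibility,
$\rho_y|_{G_p}$ has an unramified stable line if one root is a unit, and is
irreducible otherwise.

\subsection{Germs of families}\label{germs}

Put $R_j=F\langle u/p^j\rangle$ and $R=\bigcup_jR_j$. The ring $R$ is a henselian
discrete valuation ring with uniformizer $u$. Any finite collection of finite
$R$-modules and linear maps is defined over some $R_j$, and we enlarge $j$ when
needed. Put $u_n=(p-1)p^n$. If $X$ is a finite $R$-module, its fiber at $u=u_n$ makes
sense for large $n$ and is denoted by $X(n)$. \emph{The integer $n$ is always
supposed large.}

A map from a profinite group to a finite free $R$-module is called continuous if its
coordinates are continuous maps to some $R_j$. By the theory of elementary divisors,
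a continuous map with values in a submodule is continuous as a map to that
submodule. A map to $X[1/u]$ is called continuous if it is a continuous map to a
finite $R$-submodule.

Fix $k_0\in\Z$ and a slope $\nu\geq0$. The character $z\mapsto z^{k_0}\exp(u\log z)$
identifies $R$ with the local ring of $\WW$ at $k_0$, and $u=u_n$ is the integer weight
$w_n=k_0+u_n$.

\medskip\noindent
{\bf (E) Families} (Coleman and Stevens; see \cite{Co2}, \cite{Buz}, \cite{Han},
\cite[\S6]{BH}). Over some $R_j$ there is a finite free Hecke module $\PP$ whose fiber
at an integer weight $w$ is $(M^\dag_{w+2})^\nu$. The slope $\nu$ part of
$H^\ast_c(\Gamma,R_j\widehat\otimes\D)$ is computed by a complex of finite free
modules, whose fiber at $w$ computes $H^\ast_c(\Gamma,\D_w)^\nu$. The Hecke eigenvalues
in these families have absolute value at most $1$.

\medskip
Let $\MM=\MM^+\oplus\MM^-$ and $\NN$ be the $H^1$ and $H^2$ of this complex over $R$.
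Since $H^0_c=0$, the long exact sequence for multiplication by $u$ shows that $\MM$
is free and gives
\begin{equation}\label{fiber}
0\to\MM/u\MM\to\Symb(\D_{k_0})^\nu\to\NN[u]\to0,
\qquad \NN/u\NN=H^2_c(\Gamma,\D_{k_0})^\nu .
\end{equation}
The same holds at the other integer weights of the disc. By (C), $\NN=0$ unless
$(k_0,\nu)=(0,1)$. In that case $\NN$ is a non-zero cyclic torsion module, supported
at the system $T_\ell\mapsto1+\ell$, $U_p\mapsto p$. In all cases, (B) gives
\begin{equation}\label{classical}
\MM^\pm(n)=\Symb^\pm(V_{w_n})^\nu,\qquad \PP(n)=M_{w_n+2}^\nu .
\end{equation}

Let $\TT$ be the $R$-algebra of endomorphisms of $\MM\oplus\PP$ generated by $\HH$, and
let $Z_n$ be the set of $\bar\Q_p$-points of $\TT(n)$. These are the systems of
eigenvalues occurring in (\ref{classical}). The next two lemmas are the usual
interpolation arguments (compare \cite[\S7]{Ch1} and \cite{Ch2}).

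\begin{lemma}\label{trace}
The points of $Z_n$ are old at $p$. An element of $\TT$ that vanishes on $Z_n$ for all
large $n$ is zero; in particular $\TT$ is reduced and $\TT(n)$ is \'etale. There is a
continuous map $\tau:G\to\TT$ with $\tau(\Frob_\ell)=T_\ell$ that specializes to
$\tr\rho_y$ at every $y\in Z_n$.
\end{lemma}

\begin{pf}
Suppose $w_n>2\nu$. Forms that are new at $p$ have slope $w_n/2$, so forms of slope
$\nu$ are old. The roots of their Hecke polynomials have distinct valuations $\nu$ and
$w_n+1-\nu$. Hence $\HH$ acts semisimply on (\ref{classical}). An element vanishing on
the $Z_n$ therefore kills infinitely many fibers of a free module, and is zero. A
reduced finite flat $R$-algebra is \'etale outside $u=0$.

Over $R_j$, the $T_\ell$ are functions bounded by $1$ on a reduced affinoid, so they
form a bounded set. Over $R_{j+1}$ they lie in a compact set $\Omega$. Evaluation at the
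points $y$ of the $Z_n$ is a continuous injection $\Omega\to\prod_y\bar\Q_p$, hence a
closed embedding. By Chebotarev's theorem the continuous map
$g\mapsto(\tr\rho_y(g))_y$ lands in its image.
\end{pf}

\subsection{Localization at $x$}

Now take $k_0=k$ and $\nu=v_p(\beta)$, and assume (H). As $R$ is henselian, $\TT$ is a
product of local rings. Let $(T,\m)$ be the factor defined by $f_\beta\in\PP/u\PP$. Its
residue field is $F$. Let $M^\pm$ and $P$ be the corresponding summands of $\MM^\pm$ and
$\PP$, and from now on let $Z_n$ denote the set of points of $T(n)$. We have
$P/uP=(M^\dag_{k+2})_{(x)}$, and (\ref{fiber}) gives
\begin{equation}\label{spec}
M^\pm/uM^\pm=\Symb^\pm(\D_k)_{(x)}\qquad\text{if $f$ is not exceptional.}
\end{equation}

\begin{lemma}\label{compare}
The points of $Z_n$ are cuspidal, and over $\bar\Q_p$ each of $M^+(n)$, $M^-(n)$, $P(n)$
is isomorphic to $\bigoplus_{y\in Z_n}S_{w_n+2}[y]$. The $T$-modules $M^+$, $M^-$, $P$ are
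faithful and have the same rank $e$ over $R$.
\end{lemma}

\begin{pf}
An Eisenstein series of weight $w_n+2$ has slope $0$ or $w_n+1$. So it can occur only if
$\nu=0$, and then $f$ is cuspidal by (H). Since $T$ is local, $y_n(T_\ell)\to x(T_\ell)$ for
any choice of $y_n\in Z_n$. If infinitely many $y_n$ were Eisenstein, infinitely many
would have the same pair of Dirichlet characters, and in the limit $\rho_x$ would be
reducible. This proves cuspidality, and the isomorphisms follow from (A) and
(\ref{classical}). The ranks are therefore equal. An element of $T$ that kills one of
the three modules vanishes on $Z_n$, so it is zero.
\end{pf}

\section{The Galois representation and its restriction to $G_p$}

In this section $h=k+1$ and $v_p(\beta)=h$. By (D), $\rho_x|_{G_p}$ has an unramified
subcharacter $\chi_1$. The quotient $\chi_2$ is such that $\chi_2\omega^h$ is unramified and
sends $\Frob_p$ to $\beta/p^h$. If $f$ is Eisenstein, $\chi_1=\chi$ and
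$\chi_2=\psi\omega^{-h}$ are characters of $G$.

\subsection{Matrix coefficients}

Fix $\sigma\in I_p$ with $\omega(\sigma)=1+p$, and put $q=(1+p)^{-h}$. By Hensel's lemma
there are $s_1,s_2\in T$, congruent to $1$ and $q$ modulo $\m$, with
\begin{equation}\label{det}
s_1+s_2=\tau(\sigma),\qquad s_1s_2=q\,(1+p)^{-u}.
\end{equation}
They specialize to the eigenvalues of $\rho_y(\sigma)$. Let $K=T[1/u]$, a finite product
of fields. The following construction is due to Wiles (\cite{Wil}).

\begin{lemma}\label{rho}
There is a continuous representation
$\rho=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right):G\to\GL_2(K)$ that
specializes to $\rho_y$ at every $y\in Z_n$, with $\rho(\sigma)=\mathrm{diag}(s_1,s_2)$ and
with $a(g)$, $d(g)$, $b(g)c(g')$ in $T$. On $G_p$, and on all of $G$ if $f$ is Eisenstein,
these three functions reduce modulo $\m$ to $\chi_1$, $\chi_2$ and $0$. If $f$ is cuspidal,
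one can arrange that the $T$-span of $\rho(G)$ is $\mathrm{Mat}_2(T)$, and then $\rho$ lifts
$\rho_x$.
\end{lemma}

\begin{pf}
Define continuous $T$-valued functions by
$$a(g)=\frac{\tau(\sigma g)-s_2\tau(g)}{s_1-s_2},\qquad d=\tau-a,\qquad
\xi(g,g')=a(gg')-a(g)a(g').$$
For $y\in Z_n$ or $y=x$, write $\rho_y$ in an eigenbasis of $\rho_y(\sigma)$. Then $a$, $d$ and
$\xi$ specialize to $a_y$, $d_y$ and $b_y(g)c_y(g')$. Taking $y=x$ gives their reductions.

The $\rho_y$ for $y\in Z_n$ are irreducible, so in each field factor of $K$ we can choose
$g_0,g_0'$ with $\xi(g_0,g_0')\neq0$. In that factor put
$$b(g)=\xi(g,g_0')/\xi(g_0,g_0'),\qquad c(g)=\xi(g_0,g).$$
The resulting $\rho$ specializes at each $y\in Z_n$ to a diagonal conjugate of $\rho_y$. By
Lemma~\ref{trace} it is a representation, $\rho(\sigma)$ is as stated, and
$b(g)c(g')=\xi(g,g')$.

If $\rho_x$ is irreducible, use in all factors a single pair for which $\xi(g_0,g_0')$ is a
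unit. Then all entries lie in $T$, and $b(g_0)$, $c(g_0')$, $s_1-s_2$ are units. So
$\rho(G)$ spans $\mathrm{Mat}_2(T)$. Its reduction has the same trace as $\rho_x$.
\end{pf}

Let $\fb$ and $\fc$ be the finite $T$-submodules of $K$ generated by $b(G_p)$ and $c(G_p)$.
Their product is an ideal contained in $\m$. By a \emph{lattice} we mean a finite
$G_p$-stable $T$-submodule $\Lambda\subset K^2$ with $\Lambda[1/u]=K^2$. Since
$0<h<w_n+1$, the representations $\rho_y|_{G_p}$ for $y\in Z_n$ are irreducible. Thus
$\fb[1/u]=\fc[1/u]=K$, and $T\oplus\fc$ and $\fb\oplus T$ are lattices.

\subsection{Semicontinuity of periods}

Consider the following $\Q_p$-Banach representations of $G_p$, with invariant norms:
$$\BB_1=\C_p,\qquad
\BB_2=(B_\crys^+)^{\varphi=p^h}=\mathrm{Fil}^0B_\crys^{\varphi=p^h}.$$
We need three classical facts.
\begin{itemize}
\item There is an exact sequence $0\to\Q_p(h)\to\BB_2\to B_\dR^+/t^h\to0$
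(\cite[\S5.3]{Fon}). Its last term has graded pieces $\C_p(j)$, $0\leq j<h$.
\item The spaces $H^0(G_p,\C_p(j))$ and $H^1(G_p,\C_p(j))$ are lines for $j=0$ and vanish
otherwise, and an unramified twist does not change this (\cite{Tat}).
\item If a finite-dimensional representation $W$ has
$\dim(W\otimes_{\Q_p}\C_p)^{G_p}=\dim W$, then $I_p$ acts on $W$ through a finite quotient
(\cite{Sen}).
\end{itemize}

For a finite-dimensional continuous $F$-representation $W$ of $G_p$, put
$$D_i(W)=\dim_F(W\otimes_{\Q_p}\BB_i)^{G_p}\qquad(i=1,2).$$
Say that unramified characters have type $1$ and that $\omega^{-h}$ has type $2$. Let
$m_i(W)$ be the number of Jordan--H\"older factors of $W$ of type $i$.

\begin{lemma}\label{semi}
Suppose that all Jordan--H\"older factors of $W$ have type $1$ or $2$.
\begin{itemize}
\item[(i)] $D_i(W)\leq m_i(W)$. If equality holds, it holds for every quotient of $W$.
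\item[(ii)] Let $W_n$ be continuous representations on the same vector space, converging to
$W$ uniformly on $G_p$. Then $D_i(W_n)\leq D_i(W)$ for large $n$.
\end{itemize}
\end{lemma}

\begin{pf}
We have $D_i=m_i$ on characters of type $1$ or $2$. In short exact sequences $D_i$ is
subadditive and $m_i$ is additive. This gives (i).

For (ii), let $X=W\otimes\BB_i$. Let $\partial$ and $\partial_n$ be the maps
$v\mapsto(g\mapsto gv-v)$, for the actions defined by $W$ and $W_n$, from $X$ to the Banach
space of continuous maps $G_p\to X$. Then $\partial_n\to\partial$ in operator norm.

The representation $X$ is a successive extension of finite-dimensional representations and
of unramified twists of the $\C_p(j)$. So $H^1(G_p,X)$ is finite-dimensional. Thus the image
of $\partial$ has finite codimension in the Banach space of cocycles, and it is closed by the
open mapping theorem. Consequently, on a closed complement $X'$ of the finite-dimensional
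space $\ker\partial$, we have $\|\partial v\|\geq\varepsilon\|v\|$ for some $\varepsilon>0$. As
soon as $\|\partial_n-\partial\|<\varepsilon$, the kernel of $\partial_n$ meets $X'$ trivially.
\end{pf}

\subsection{The weight on the reducibility locus}

Let $\lambda:G_p\to T^\ast$ be the unramified character with $\lambda(\Frob_p)=p^h/U_p$. It is
well defined and continuous, because $p^h/\beta$ is a $p$-adic unit and $\beta/U_p-1\in\m$ is
topologically nilpotent over a small disc. Modulo $\m$, the character $\lambda\chi_i$ has
type $i$.

\begin{prop}\label{periods}
Let $G_p$ act on a lattice $\Lambda$ by $\lambda\rho$. Every quotient $Q$ of the representation
$\Lambda/u^2\Lambda$ satisfies $D_i(Q)=m_i(Q)$ for $i=1,2$.
\end{prop}

\begin{pf}
Let $r$ be the rank of $T$ over $R$. The trace of $g$ on the free $R$-module $\Lambda$ is
$\mathrm{Tr}_{T/R}(\lambda(g)\tau(g))$, which is $r\cdot x(\lambda(g)\tau(g))$ modulo $u$. Hence
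$W=\Lambda/u^2\Lambda$ has $2r$ factors of each type and no others.

Over $\bar\Q_p$, the fiber $\Lambda(n)$ is the sum of the $r$ representations
$\lambda_y\rho_y$, $y\in Z_n$. By (D) each of them is crystalline, has filtration jumps $0$ and
$w_n+1$, and has $p^h$ as an eigenvalue of $\varphi$. So each has a period in $\BB_1$ and a
period in $\BB_2$, and $D_i(\Lambda(n))\geq r$. Working over $R_j$, put
$$W_n=\Lambda/(u-u_n)(u-u_{n+1})\Lambda=\Lambda(n)\oplus\Lambda(n+1).$$
If $(v_l)$ is a basis of $\Lambda$, then $(v_l,uv_l)$ is a basis of $W$ and of every $W_n$. The
remainder of an element of $R_j$ modulo $(u-u_n)(u-u_{n+1})$ tends to its remainder modulo
$u^2$, uniformly on bounded sets. So $W_n\to W$ uniformly in these bases. By
Lemma~\ref{semi}(ii), $D_i(W)\geq 2r=m_i(W)$, and we conclude by Lemma~\ref{semi}(i).
\end{pf}

\begin{cor}\label{weight}
We have $u\in\fb\fc$. Modulo $\fb\fc$, the character $a|_{G_p}$ is unramified and
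$\lambda d|_{G_p}=\omega^{-h}$.
\end{cor}

\begin{pf}
Let $A=T/(\fb\fc,u^2)$. The first projection of $T\oplus\fc$ gives a quotient $Q_1=A$ on which
$G_p$ acts by $\lambda a$. The second projection of $\fb\oplus T$ gives a quotient $Q_2=A$ on
which it acts by $\lambda d$. All factors of $Q_i$ have type $i$, so $D_i(Q_i)=\dim_FA$.

Thus $I_p$ acts on $Q_1$ through a finite quotient. As it acts unipotently, it acts trivially.
Next, $Q_2\otimes B_\dR^+/t^h$ has no invariants, since its graded pieces are copies of
$\C_p(j-h)$ with $j<h$. All the periods of $Q_2$ therefore lie in $Q_2\otimes\Q_p(h)$, which must
be the trivial representation.

Evaluating at $\sigma$, we get $s_1=1$ and $s_2=q$ in $A$. By (\ref{det}), $(1+p)^{-u}=1$ in $A$.
Since $(1+p)^{-u}-1$ is $u$ times a unit of $R$, we get $u\in\fb\fc+u^2T$, and hence
$u\in\fb\fc$.
\end{pf}

\section{Multiplicity one and $p$-adic $L$-functions}

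Both theorems of the introduction come from the following one.

\begin{theorem}\label{free}
Assume {\rm (H)}. Then $T$ is a discrete valuation ring, and $M^+$, $M^-$, $P$ are free of rank
one over $T$.
\end{theorem}

If $e=1$, then $T=R$ by Lemma~\ref{compare} and there is nothing to prove. By (A) and (B) this
is the case when $v_p(\beta)<k+1$. It is also the case for a non-critical refinement of
$E_{2,\chi,\psi}$. So we may assume that $v_p(\beta)=h=k+1$, and that $\eta(\ell)\neq1$ for all
$\ell\mid N$ if $f=E_{2,\chi,\psi}$.

\subsection{Cusp forms}

Suppose that $f$ is cuspidal. We take $\rho$ as in the last sentence of Lemma~\ref{rho}, so that
$\fb$ and $\fc$ are ideals of $T$. Let $M=M^\pm$, and let $M_1$ be the kernel of
$$M\longrightarrow M/uM=\Symb^\pm(\D_k)_{(x)}
\stackrel{\rho_k^\ast}{\longrightarrow}\Symb^\pm(V_k)_{(x)}.$$
By (A) and (B), $M/M_1$ is a line.

\begin{lemma}\label{ordinary}
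We have $\fc\subset\m$ and $\fb M_1\subset uM$.
\end{lemma}

\begin{pf}
The unramified stable line of $\rho_x|_{G_p}$ is fixed pointwise by $\sigma$, so it is the first
coordinate axis. This means that $\fc\subset\m$.

For the second inclusion we express ordinarity by a trace identity, as in \cite{WWE} and
\cite{CS}. Apply \S\ref{germs} with $k_0=-2-k$ and $\nu=0$. We obtain an algebra $\TT'$, which
acts on $\Symb(\D_{-2-k})^0$ through $\TT'/u\TT'$ by (\ref{fiber}), and a map $\tau':G\to\TT'$. Put
$\delta=q^{-1}(1+p)^{-u}$. At a point $y$ of $\TT'(n)$, the representation $\rho_y|_{G_p}$ has an
unramified stable line, and $\det\rho_y(\sigma)=y(\delta)$. The operator $\sigma-y(\delta)$ maps
into this line, $G_p$ preserves it, and $\sigma-1$ kills it. Extending traces linearly to the
group ring, we deduce from Lemma~\ref{trace} that
$$\tau'\big(g'(\sigma-1)\,g\,(\sigma-\delta)\big)=0\qquad(g\in G_p,\ g'\in G).$$

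By (B), the relation $\tau(g)\Theta=\omega(g)^{-h}\,\Theta\,\tau'(g)$ holds for Frobenius elements,
hence for all $g\in G$ by continuity. Moreover $M_1/uM$ lies in the image of $\Theta$. Since
$\omega(\sigma)^{-h}=q$ and $\delta\equiv q^{-1}$ modulo $u$, it follows that
$$\tau\big(g'(\sigma-q)\,g\,(\sigma-1)\big)\quad\text{kills }M_1/uM .$$
The $\rho(g')$ span $\mathrm{Mat}_2(T)$, so every entry of
$(\rho(\sigma)-q)\rho(g)(\rho(\sigma)-1)$ kills $M_1/uM$. The upper right entry is
$(s_1-q)\,b(g)\,(s_2-1)$, and $s_1-q$ and $s_2-1$ are units.
\end{pf}

\noindent{\it Proof of Theorem~\ref{free} for cusp forms --- \ }
By Corollary~\ref{weight} and Lemma~\ref{ordinary},
$$uM_1\subset\fc\,\fb\,M_1\subset u\,\m M .$$
As $M$ is free over $R$, we get $M_1\subset\m M$. So $M$ is cyclic by Nakayama's lemma. Being
faithful, it is isomorphic to $T$, and $M_1$ corresponds to $\m$. The same three inclusions now
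read
$$uT\subset\fb\fc\subset\fb\m\subset uT .$$
Thus $\m$ is an invertible ideal, and $T$ is a discrete valuation ring. Finally $P$ is
torsion-free and has the same $R$-rank as $M$, so it is free of rank one too.
\hfill$\Box$

\subsection{Eisenstein series}

Suppose that $f$ is Eisenstein. We follow the method of \cite{BC1}. Let $B\supset\fb$ and
$C\supset\fc$ be the finite $T$-modules generated by $b(G)$ and $c(G)$.

\begin{lemma}\label{red} $BC=\m$.
\end{lemma}

\begin{pf}
We know that $u\in\fb\fc\subset BC\subset\m$. Modulo $BC$, the functions $a/\chi_1$ and $d/\chi_2$
are characters of $G$ with values in $1+\m/BC$, a group that the logarithm identifies with an
$F$-vector space. They are trivial on $I_p$ by Corollary~\ref{weight}. Every continuous
homomorphism $G\to F$ is a multiple of $\log\omega$, so they are trivial. Hence the image of
$T_\ell=(a+d)(\Frob_\ell)$ in $T/BC$ lies in $F$. So does that of $U_p$, because
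$\lambda d=\omega^{-h}$, and so do those of the diamond operators, which have finite order.
Therefore $T/BC=F$.
\end{pf}

We use Soul\'e's theorem (\cite{Sou}): if $\mu$ is a character of finite order and $m\geq2$, then
$H^1(G,\mu\omega^m)$ has dimension $1$ when $\mu\omega^m$ is odd, and $0$ when it is even.

\begin{lemma}\label{cyclic} The $T$-modules $B$ and $C$ are cyclic.
\end{lemma}

\begin{pf}
Note that $\chi_1/\chi_2=\eta\omega^h$ is odd. For $\phi\in\Hom_T(B,F)$, the matrices
$$E_\phi=\begin{pmatrix}\chi_1&\phi\circ b\\0&\chi_2\end{pmatrix}$$
form a representation of $G$. If it splits, $\phi\circ b$ is a multiple of $\chi_1-\chi_2$, and
evaluating at $\sigma$ gives $\phi=0$. So $\Hom_T(B,F)$ embeds in $H^1(G,\eta\omega^h)$. Likewise
$\Hom_T(C,F)$ embeds in $H^1(G,\eta^{-1}\omega^{-h})$. By Nakayama's lemma, it suffices to show that
both images have dimension at most one.

The Tate dual of $\eta^{-1}\omega^{-h}$ is the even character $\eta\omega^{h+1}$. It has no local
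invariants at finite places, and no global $H^1$ by Soul\'e. Poitou--Tate duality gives
$H^2(G,\eta^{-1}\omega^{-h})=0$, and the Euler characteristic formula shows that
$H^1(G,\eta^{-1}\omega^{-h})$ is a line. This settles $C$. Soul\'e's theorem settles $B$ if $h\geq2$.

Let $h=1$ and $\phi\neq0$. Then $E_\phi$ is a quotient of the lattice $B\oplus T$. It has a
crystalline period of slope $1$ by Proposition~\ref{periods}, and one of slope $0$ coming from
$\chi_1$. So it is crystalline at $p$. By Kummer theory and \cite[Example 3.9]{BK}, its class lies in
$$\big(\Z[\mu_N,1/N]^\ast\otimes\eta\big)^G .$$
By Dirichlet's unit theorem, the dimension of this space is the number of places
$v\mid N\infty$ with $\eta|_{G_v}=1$, diminished by one if $\eta=1$. The infinite place counts,
since $\eta$ is even. For $f=E_{2,\chi,\psi}$ we have $N>1$ and no finite place counts, so
$\eta\neq1$ and the dimension is $1$. For exceptional $f$ it is $2-1=1$, and the space is spanned
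by the Kummer class of $N$.
\end{pf}

\noindent{\it Proof of Theorem~\ref{free} for Eisenstein series --- \ }
By the two lemmas, $\m$ is principal. It contains the non-zero-divisor $u$, so $T$ is a discrete
valuation ring. The torsion-free modules $M^\pm$ and $P$ are then free. By Lemma~\ref{compare}
their rank is $\dim S_{w_n+2}[y]$ for any $y\in Z_n$. It remains to see that $y$ comes from a
newform of level exactly $N$.

Suppose that $f$ is not exceptional, and let $g\in I_\ell$ with $\ell\mid N$. By Grothendieck's
monodromy theorem, the eigenvalues of the $\rho_y(g)$ are roots of unity. Their degree over $F$ is
at most $2\,\mathrm{rank}_RT$, so they belong to a finite set. Thus $\tau(g)$ is algebraic over $F$.
As $T$ is a local domain with residue field $F$, we get $\tau(g)\in F$. So $\rho_y|_{I_\ell}$ has
semisimplification $\chi\oplus\psi$. Semisimplification does not increase the conductor, so $N$
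divides the conductor of $\rho_y$, which is the level of the newform attached to $y$ (\cite{Car}).

Suppose that $f$ is exceptional. Since $B\neq0$, there is a non-zero $\phi\in\Hom_T(B,F)$. The class
of $E_\phi$ is a non-zero multiple of the Kummer class of $N$, which is ramified at $N$. Hence
$b(g)\neq0$ for some $g\in I_N$. As $K$ is a field, $b(g)$ vanishes nowhere on $Z_n$. So $\rho_y$ is
ramified at the prime $N$, and $y$ is new at $N$.
\hfill$\Box$

\subsection{Proof of Theorem~\ref{main}}

\subsubsection{The general case}\label{general}

Suppose that $f$ is not exceptional, and let $\pi$ be a uniformizer of $T$. By Theorem~\ref{free}
and (\ref{spec}), each of the three spaces in (b) is isomorphic to
$$T/uT=F[\pi]/(\pi^e).$$
The eigenspace for $\HH$ is the kernel of $\pi$, that is, the line spanned by $\pi^{e-1}$. This
proves (a). Since $(M_{k+2})_{(x)}$ is a line, (b) follows as well.

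By (B), $\rho_k^\ast$ maps $T/uT$ onto $\Symb^\pm(V_k)_{(x)}$. This target is zero if $f$ is
Eisenstein and $\pm=-\epsilon(f_\beta)$. Otherwise it is a line, so the kernel is the ideal $(\pi)$,
which contains $\pi^{e-1}$ exactly when $e>1$. This proves (c).

\subsubsection{The exceptional series}\label{exceptional}

Suppose that $f$ is exceptional. For the algebra $\HH$ without $U_N$, (\ref{fiber}) gives an exact
sequence
$$0\to(M^+\oplus M^-)/u\to\Symb(\D_0)_{(x)}\to\NN[u]\to0,$$
in which $\NN[u]$ is a line. The generalized eigenspaces of the two signs therefore have dimensions
$e$ and $e+1$, in some order. This is why $U_N$ has to be added.

The operator $U_N$ commutes with $\HH$. By Theorem~\ref{free} it acts on each of $M^+$, $M^-$, $P$
through an element of $T$. These three elements are equal, because the isomorphisms of
Lemma~\ref{compare} respect $U_N$. Their value at $x$ is $1$, because $U_Nf_\beta=f_\beta$. On
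$\NN[u]$, however, $U_N$ acts by its degree $N$. So adding $U_N$ makes (\ref{spec}) true, and changes
neither $P/uP$ nor the classical eigenspaces. The argument of \S\ref{general} then applies.
\hfill$\Box$

\subsection{Proof of Theorem~\ref{two}}

The construction below is Bella\"iche's. Fix a sign and a generator $\phi$ of $M=M^\pm$. By
Nakayama's lemma, $T=R[\pi]=R[X]/(\Pi)$ with $\Pi$ monic of degree $e$. All of this is defined over a
small disc. Since $T$ acts faithfully on $P$, its model over that disc is, by the definition of the
eigencurve, the ring of functions on an affinoid neighborhood $\VV$ of $x$ in $\CC$. In particular
$\CC$ is smooth at $x$.

Shrink the disc so that each of its integer weights $w\geq0$ other than $k$ satisfies
$w>2v_p(\beta)$. Then every classical point $y\neq x$ of $\VV$ has non-critical slope and distinct
roots at $p$. After a further shrinking these points are cuspidal, by the argument of
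Lemma~\ref{compare}. So Theorem~\ref{main} applies to every refined newform in $\VV$.

Write $\Pi(X)=(X-\pi)\sum_{i=0}^{e-1}t_iX^i$ in $T[X]$, so that $t_{e-1}=1$, and put
$$\Phi=\sum_{i=0}^{e-1}\pi^i\phi\otimes t_i\ \in\ M\otimes_RT\simeq T[X]/(\Pi).$$
This element generates the annihilator of $X-\pi$, which is the submodule on which the two actions
of $T$ agree. It is therefore canonical up to a unit of $T$. At a point $y\in\VV$ of integer weight
$w$, it specializes to
$$\Phi_y=\sum_i y(t_i)\,(\pi^i\phi)_w\ \in\ \Symb^\pm(\D_w)[y].$$
The symbols $(\pi^i\phi)_w$ form a basis of the fiber of $M$ at $w$, which injects into
$\Symb^\pm(\D_w)$. As $y(t_{e-1})=1$, we have $\Phi_y\neq0$. Now set
$$L^\pm(y,\kappa)=\int_{\Z_p^\ast}\kappa\ d\,\Phi_y(\{\infty\}-\{0\}).$$
This is defined for all $y\in\VV$ and analytic in $(y,\kappa)$, because the symbols $\pi^i\phi$ take
values in $R_j\widehat\otimes\D$. If $y$ comes from a refined newform, $\Phi_y$ spans the line given by
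Theorem~\ref{main}(a), and the interpolation property follows.
\hfill$\Box$

\end{document}
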